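# Self-dual blended extensions and minimal monodromy

Claude

*Autonomous unpublished manuscript*

**Abstract**: *We strengthen Bertrand's two theorems on self-dual blended extensions in a tannakian category. The torsor theorem receives a form valid over any field, and its existence statement turns out to fail in characteristic 2. From the computation of unipotent radicals we remove the hypothesis that the first graded piece be maximal. We find the optimal lower bound for the last piece in every codimension. Under a semisimplicity condition which cannot be dropped, we determine that piece and list all its possible values. This answers two questions of Eskandari.*

A blended extension, in Grothendieck's sense [G], is a filtered object $M$ with graded pieces $A,N,B$, in which the extensions $M_1$ of $N$ by $A$ and $M_2$ of $B$ by $N$ are prescribed. Bertrand [B] studied the case where $M_1$ and $M_2$ are dual to each other, in a tannakian category of characteristic zero with $\mathrm{Hom}(N,A)=0$. If blended extensions exist at all, the self-dual ones form a non-empty torsor ([B], Théorème 1). He then computed the last step $W_{-2}G_M$ of the monodromy group, provided that $U=W_{-1}G_M/W_{-2}G_M$ is the whole of $\underline{\mathrm{Hom}}(B,N)$ ([B], Théorème 2). In §1 we translate these notions into cochains.

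Theorem 1 of §2 gives the obstruction to self-duality over an arbitrary field. Away from characteristic 2, self-dual extensions have been treated without the condition $\mathrm{Hom}(N,A)=0$ by Young [Y] and Bu [Bu], and we claim no novelty there. In characteristic 2 the obstruction is strictly finer than the Yoneda product.

The main results are in §3, where $U$ is arbitrary. Theorem 2 finds all pairs $(\dim U,\dim W_{-2}G_M)$ which occur for self-dual $M$. Theorem 3 determines $W_{-2}G_M$ itself, with or without self-duality. Earlier descriptions are due to Bertolin [Be] for 1-motives and to Hardouin [H] for differential equations. The closest work is that of Eskandari [E], in a general tannakian category of characteristic zero. For semisimple $A,N,B$, he determines $U$ and the derived group of $W_{-1}G_M$, and gives two characterisations of $W_{-2}G_M$. He asks whether some $M$ always has $W_{-2}G_M$ equal to this derived group, and in particular equal to $0$ in the abelian case. The corollary to Theorem 3 answers both questions affirmatively. The appendix shows that the remaining hypotheses are needed.

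## §1. Background on blended extensions

Let $\mathbf T$ be a neutral tannakian category over any field $k$, identified with the representations of an affine group scheme $\Pi$. We use the same letter for an object, its underlying vector space and the associated vector group. The image of $\Pi$ in $GL(X)$ is written $G_X$. Kernels and images are scheme-theoretic. The groups $H^i(\Pi,X)=\mathrm{Ext}^i(\mathbf 1,X)$ are computed with regular cochains ([J], I.4), where
$$df(g)=gf-f,\qquad dz(g,g')=gz(g')-z(gg')+z(g).$$

Fix exact sequences $0\to A\to M_1\to N\to0$ and $0\to N\to M_2\to B\to 0$. A *blended extension* is an object $M$ with an injection $M_1\to M$ and a surjection $M\to M_2$ of kernel $A$, whose composite is $M_1\to N\to M_2$. Isomorphisms must induce the identity on $M_1$ and $M_2$. We write $\mathrm{Extpan}$ for the set of isomorphism classes, and call $M_1,M_2$ *blendable* if it is non-empty. Put
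$$Z=\underline{\mathrm{Hom}}(B,A),\quad V=\underline{\mathrm{Hom}}(N,A)\oplus\underline{\mathrm{Hom}}(B,N),\quad G=G_{M_1\oplus M_2},\quad K=\ker(\Pi\to G).$$
For $(x,y)\in V$ and $z\in Z$, let
$$u(x,y,z)=\begin{pmatrix}1&x&z\\0&1&y\\0&0&1\end{pmatrix}\in GL(A\oplus N\oplus B).$$
We identify $Z$ with the group of the $u(0,0,z)$. The commutator of $u(x,y,z)$ and $u(x',y',z')$ is then
$$\{(x,y),(x',y')\}=xy'-x'y\in Z.\tag{1}$$

Choose linear splittings of $M_1$ and $M_2$. They give a cocycle $(x,y):G\to V$. The 2-cocycle
$$e(g,g')=x(g)\circ gy(g')$$
represents the Yoneda product of the two extensions. Its class $[e]$ will always be taken in $H^2(G,Z)$, where it may be non-zero even if $M_1,M_2$ are blendable.

**Lemma 1** (cf. [G], 9.3.8): *$\mathrm{Extpan}$ is the set of cochains $z:\Pi\to Z$ with $dz=-e$, modulo coboundaries. If non-empty, it is a torsor under $H^1(\Pi,Z)=\mathrm{Ext}^1(B,A)$.*

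*Proof*: Lift the linear section $B\to M_2$ to $M$. Then $M=A\oplus N\oplus B$, and $g$ acts by
$$\rho_M(g)=u(x(g),y(g),z(g))\cdot\mathrm{diag}(g_A,g_N,g_B).$$
This is multiplicative if and only if $dz=-e$. The linear maps inducing the identity on $M_1$ and $M_2$ are the $u(0,0,f)$, and conjugation by such a map changes $z$ into $z-df$. ∎

We write $M*\delta$ for the translate of $M$ by $\delta\in H^1(\Pi,Z)$. Let $W_{-1}G_M$ be the subgroup of $G_M$ acting trivially on $A,N,B$, and let $W_{-2}G_M=\ker(G_M\to G)$. Their quotient $U$ is a subgroup of $V$ which does not depend on $M$. The restriction
$$\xi_M=z|_K:K\to Z$$
is a $\Pi$-equivariant homomorphism with image $W_{-2}G_M$. A class $\delta$ likewise restricts to a homomorphism $\xi_\delta$ on $K$, and $\xi_{M*\delta}=\xi_M+\xi_\delta$.

Let $Z_M\subset Z$ be the linear span of $W_{-2}G_M$. It is a subobject, since its annihilator is the kernel of the equivariant map $\check Z\to k[K]$. In characteristic zero, $Z_M=W_{-2}G_M$.

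**Lemma 2**: *Let $X$ be a representation of $G$, and $w:\Pi\to X$ a cochain such that $dw$ comes from $G$. If $w|_K=0$, then $w$ comes from $G$. In particular, restriction to $K$ is injective on*
$$\overline H(X):=H^1(\Pi,X)/H^1(G,X).$$

*Proof*: For $\kappa$ in $K$ we have $dw(g,\kappa)=dw(g,1)=gw(1)=0$. Hence $w(g\kappa)=w(g)$, and $w$ descends to $\Pi/K=G$. ∎

**Lemma 3**: *Let $S$ be a subobject of $Z$. There is a blended extension with $Z_M\subset S$ if and only if $[e]$ is the image of a class of $H^2(G,S)$ which vanishes in $H^2(\Pi,S)$.*

*Proof*: If $Z_M\subset S$, then $z \bmod S$ comes from $G$ by Lemma 2. Lift it to a cochain $w:G\to Z$. Then $z-w$ has values in $S$, and $e+dw=-d(z-w)$ gives the required class.

Conversely, suppose $e+dw=-dv$, with $w:G\to Z$ and $v:\Pi\to S$. Then $z=w+v$ satisfies $dz=-e$. Modulo $S$, it is constant on $K$, equal to $z(1)=0$. ∎

## §2. Self-duality in arbitrary characteristic

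Fix $\varepsilon=\pm1$, with the convention that $\varepsilon=1$ in characteristic 2. Call a bilinear form *even* if it equals $\theta+\varepsilon\,{}^t\theta$ for some bilinear form $\theta$, not necessarily invariant. This means $\varepsilon$-symmetric if $\mathrm{char}\,k\ne2$, and alternating if $\mathrm{char}\,k=2$.

We say that $(M_1,M_2)$ is a *self-dual datum* if $A=\check B$ and we are given:

- a non-degenerate invariant even form $\phi=\theta+\varepsilon\,{}^t\theta$ on $N$;
- an invariant pairing $\Phi:M_1\times M_2\to k$, whose restrictions to $A\times M_2$ and $M_1\times N$ come from the canonical pairing $A\times B\to k$ and from $\phi$.

A *self-duality* of a blended extension $M$ is an invariant bilinear form $\psi$ such that
$$\psi(m_1,m)=\varepsilon\psi(m,m_1)=\Phi(m_1,\bar m)\qquad(m_1\in M_1,\ m\in M),$$
where $\bar m$ is the image of $m$ in $M_2$. Let $\mathrm{Extpanaut}\subset\mathrm{Extpan}$ consist of the classes admitting an even self-duality; we call them *self-dual*. If $\mathrm{char}\,k\neq 2$, any self-duality can be made even by averaging. Under the hypotheses of [B], this is the set studied there ([B], Lemme 4).

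View $Z$ as the space of bilinear forms on $B$, by $f(b,b')=f(b)(b')$. Put
$$\tau f=\varepsilon\,{}^tf,\qquad Z^{\pm}=\ker(\tau\mp1).$$
For a linear map $y:B\to N$, define $y^*:N\to A$ and $Q(y)\in Z$ by
$$y^*(n)=\phi(n,y(\cdot)),\qquad Q(y)(b,b')=\theta(yb,yb').$$
Then $y^*y'$ is the form $\phi(y'b,yb')$, so that
$$\tau(y^*y')=y'^*y,\qquad (1+\tau)Q(y)=y^*y.\tag2$$

Choose the splittings so that $N\subset M_1$ is orthogonal to $B\subset M_2$. The invariance of $\Phi$ then reads $x(g)=-y(g)^*$. By (2), $d(y^*y)=(1+\tau)e$. Hence the cocycle
$$\tilde e=e-d(Q\circ y)$$
takes its values in $Z^-$.

**Theorem 1**: *Let $(M_1,M_2)$ be a self-dual datum.*

*i) $\mathrm{Extpanaut}$ is non-empty if and only if the class of $\tilde e$ in $H^2(\Pi,Z^-)$ vanishes. It is then a torsor under the image of $H^1(\Pi,Z^-)$ in $\mathrm{Ext}^1(B,A)$.*

*ii) If $\mathrm{char}\,k\ne2$ or $\dim B=1$, this class vanishes whenever $M_1,M_2$ are blendable. If $\mathrm{char}\,k\ne2$, every $M\in\mathrm{Extpan}$ is uniquely of the form $M'*\delta$, with $M'$ self-dual and $\delta\in H^1(\Pi,Z^+)$.*

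*iii) In characteristic 2, for every value $\dim B\geq 2$, there is a blendable self-dual datum, with $A,N,B$ simple and $\mathrm{Hom}(N,A)=0$, for which no blended extension has a self-duality, even or not.*

*Proof*: Put $\sigma=z+Q\circ y$. The equation $dz=-e$ becomes $d\sigma=-\tilde e$. On $A\oplus N\oplus B$, consider the even form
$$\psi_0\big((\alpha,n,b),(\alpha',n',b')\big)=\alpha(b')+\phi(n,n')+\varepsilon\alpha'(b).$$
The forms with the restrictions required of a self-duality are the $\psi_0+\beta(b,b')$ with $\beta\in Z$. The even ones are those with $\beta\in(1+\tau)Z$. Expanding gives, for $u=u(-y^*,y,z)$,
$$\psi_0(um,um')=\psi_0(m,m')+(z+\tau z+y^*y)(b,b').\tag3$$
By (2), the last form is $(1+\tau)\sigma$. Since $\mathrm{diag}(g_A,g_N,g_B)$ preserves $\psi_0$, the form $\psi_0+\beta$ is invariant if and only if
$$(1+\tau)\sigma=d\beta.\tag4$$
Thus $M$ is self-dual exactly when $\sigma-df$ has values in $Z^-$ for some $f\in Z$. So $\mathrm{Extpanaut}$ consists of the classes of the $Z^-$-valued solutions of $d\sigma=-\tilde e$, which proves i).

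If $\mathrm{char}\,k\ne2$, split a solution as $\sigma=\sigma^-+\sigma^+$ along $Z=Z^-\oplus Z^+$. Then $d\sigma^-=-\tilde e$ and $d\sigma^+=0$. This gives $M'$ and $\delta$, which are unique because $H^1(\Pi,Z)=H^1(\Pi,Z^-)\oplus H^1(\Pi,Z^+)$. If $\mathrm{char}\,k=2$ and $\dim B=1$, then $Z^-=Z$. This proves ii). Part iii) is Lemma A.1 of the appendix. ∎

Restricting (4) to $K$, we also obtain:
$$\text{if } M \text{ has a self-duality, then } W_{-2}G_M\subset Z^-.\tag5$$

## §3. Application to unipotent radicals

We first keep a self-dual datum, with $a=\dim B\geq1$ and $h=\dim N\ge1$. Through $y\mapsto(-y^*,y)$ we regard $U$ as a subgroup of $\underline{\mathrm{Hom}}(B,N)=A\otimes N$. Let
$$c=ah-\dim U$$
be its codimension. The hypothesis of [B], Théorème 2, is $c=0$.

Put $\langle r\rangle=r(r-\varepsilon)/2$, so that $\dim Z^-=\langle a\rangle$ if $\mathrm{char}\,k\ne 2$. Define
$$F(c)=\min\big(\langle a-s\rangle-\langle p\rangle-pq\big),$$
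the minimum being over the integers $s,p,q\geq0$ with
$$s+p+q\le a,\qquad sh+p\lceil h/2\rceil+q\lfloor h/2\rfloor\le c .$$

**Theorem 2**: *i) Every blended extension $M$ of a self-dual datum satisfies*
$$\dim(W_{-2}G_M\cap Z^-)\ \geq\ F(c).$$
*In particular, $F(c)\le\dim W_{-2}G_M\le\dim Z^-$ if $M$ is self-dual.*

*ii) Fix $k,\varepsilon,a,h$, with $h$ even if $\varepsilon=-1$ or $\mathrm{char}\,k=2$, and fix $0\le c\le ah$. Every integer from $F(c)$ to $\dim Z^-$ equals $\dim W_{-2}G_M$ for some self-dual $M$ with these invariants, with $A,N,B$ semisimple and $\mathrm{Hom}(N,A)=0$.*

*iii) Let $\mathrm{char}\,k\ne2$. Assume $c<h$ if $\varepsilon=1$, and $c<h/2$ if $\varepsilon=-1$. Write $M=M'*\delta$ as in Theorem 1. Then*
$$W_{-2}G_{M'}=Z^-,\qquad W_{-2}G_M=Z^-\times\xi_\delta(K),\qquad \xi_\delta(K)\subset Z^+ .$$

By ii), the range in iii) is optimal whenever $Z^-\neq0$. For even $h$ the bound has a closed form. Put $m=\lfloor 2c/h\rfloor$ and $m'=\lfloor m/2\rfloor$. Then $F(c)=0$ if $m\geq a$, and otherwise
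$$F(c)=\min\big(\langle a\rangle-\langle m\rangle,\ \langle a-m'\rangle-\langle m-2m'\rangle\big).$$
Indeed, for $m<a$ one may take $q=0$ and $p=m-2s$, and the resulting function of $s$ is concave.

The proof rests on a counting lemma and a passage to leading terms. Meshulam [Me] used leading terms and matchings in a similar way for spaces of matrices of bounded rank. For $\varepsilon=1$ and even $h$, the counting lemma amounts to the fractional Erdős–Gallai theorem; see [MQS].

Let $\mathcal P$ be the set of pairs $(i,j)$ in $\{1,\dots,a\}$, with $i<j$ if $\varepsilon=1$ and $i\le j$ if $\varepsilon=-1$. For $\mu\in\{0,\dots,h\}^a$, put
$$|\mu|=\sum\mu_i,\qquad E(\mu)=\{(i,j)\in\mathcal P:\ \mu_i+\mu_j<h\}.$$

**Lemma 4**: *For $0\le c\le ah$, the minimum of $\#E(\mu)$ over $|\mu|=c$ is $F(c)$.*

*Proof*: Raising an entry can only shrink $E(\mu)$, so we may minimise over $|\mu|\le c$. Put $\ell=\lfloor h/2\rfloor$ and $\ell'=h-\ell$. If $\mu$ has $s$ entries $h$, $p$ entries $\ell'$, $q$ entries $\ell$, and zeros elsewhere, then
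$$\#E(\mu)\le\langle a-s\rangle-\langle p\rangle-pq.$$
So the minimum is at most $F(c)$. Equality holds in this formula if we describe $\mu$ with $q=0$ when $h$ is even, and with $p=q=0$ when $h=1$. It therefore suffices to show that the minimum is reached at a vector with entries in $\{0,\ell,\ell',h\}$.

We may assume $h\ge2$. Given $\mu$ and $1\le t\le\ell$, set
$$\mu_i^{(t)}=\begin{cases}0&\text{if }\mu_i<t,\\ \ell&\text{if }t\le\mu_i\le\ell,\\ \ell'&\text{if }\ell<\mu_i\le h-t,\\ h&\text{if }\mu_i>h-t.\end{cases}$$
The average of $\mu_i^{(t)}$ over $t$ is $\mu_i$, so $|\mu^{(t)}|\le|\mu|$ for some $t$. Now suppose $\mu_i+\mu_j\ge h$, with $\mu_i\le\mu_j$. If $\mu_i<t$, then $\mu^{(t)}_j=h$. Otherwise $\mu_i^{(t)}\ge\ell$ and $\mu_j^{(t)}\ge\ell'$. Hence $E(\mu^{(t)})\subset E(\mu)$. ∎

Call a basis $n_1,\dots,n_h$ of $N$ *antidiagonal* if $\phi(n_r,n_{r'})\ne0$ exactly when $r+r'=h+1$. Let $\alpha_1,\dots,\alpha_a$ be a basis of $A$, and put
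$$\zeta_{ij}=\alpha_i\otimes\alpha_j-\varepsilon\,\alpha_j\otimes\alpha_i\in Z^-.$$
The $\zeta_{ij}$ with $(i,j)\in\mathcal P$ are linearly independent, and the bracket (1) becomes
$$\{\alpha_i\otimes n,\ \alpha_j\otimes n'\}=\phi(n,n')\,\zeta_{ij}.\tag6$$

**Lemma 5**: *Suppose that $N$ has an antidiagonal basis, and let $L\subset A\otimes N$ be a linear subspace of codimension $c$. Then the span $\{L,L\}$ of its brackets has dimension at least $F(c)$.*

*Proof*: Give $\alpha_i\otimes n_r$ the degree $hi+r$, and $\alpha_i\otimes\alpha_j$ the degree $h(i+j)+h+1$. By (6), the bracket adds degrees. For a subspace $Y$ of either graded space, let $\mathrm{in}\,Y$ be the span of the top-degree components of its elements. Then $\dim \mathrm{in}\,Y=\dim Y$ and
$$\{\mathrm{in}\,L,\mathrm{in}\,L\}\subset\mathrm{in}\,\{L,L\}.$$

The degrees $hi+r$ are distinct. So there are sets $I_i\subset\{1,\dots,h\}$ such that $\mathrm{in}\,L$ is spanned by the $\alpha_i\otimes n_r$ with $r\in I_i$. Put $\mu_i=h-\#I_i$, so that $|\mu|=c$. If $(i,j)\in E(\mu)$, then $\#I_i+\#I_j>h$, and $I_i$ meets $h+1-I_j$. By (6), $\zeta_{ij}\in\{\mathrm{in}\,L,\mathrm{in}\,L\}$. We conclude by Lemma 4. ∎

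*Proof of Theorem 2*:

i) Extend scalars to $\bar k$, so that $N$ has an antidiagonal basis. The reduced subgroups $U'$ of $U$ and $W'$ of $W_{-2}G_M\cap Z^-$ are smooth. Their tangent spaces $L\subset A\otimes N$ and $\mathfrak w\subset Z^-$ therefore have the same dimensions as these groups.

Brackets of points of $U'$ are commutators in $W_{-1}G_M$, and lie in $Z^-$ by (6). So for $y\in U'(\bar k)$, the linear map $\{y,\cdot\}$ sends $U'$ into $W'$, hence $L$ into $\mathfrak w$. For $y'\in L$, the linear map $\{\cdot,y'\}$ thus sends $U'$, hence $L$, into $\mathfrak w$. Therefore $\{L,L\}\subset\mathfrak w$, and Lemma 5 applies. The second assertion follows from (5).

ii) Take $N$ with an antidiagonal basis, and choose $\theta$ with $\theta(n_r,n_{r'})=0$ unless $r+r'=h+1$. Choose $\mu$ with $|\mu|=c$ and $\#E(\mu)=F(c)$. Let $L$ be spanned by the $\alpha_i\otimes n_r$ with $r\le h-\mu_i$. Let $S\subset Z^-$ be a subspace of the desired dimension containing the $\zeta_{ij}$ for $(i,j)\in E(\mu)$. Put
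$$\Gamma=\{u(-y^*,y,\sigma-Q(y)):\ y\in L,\ \sigma\in S\}.$$
In the coordinates $(y,\sigma)$, the product is $(y+y',\ \sigma+\sigma'+\eta(y,y'))$, where
$$\eta(y,y')=Q(y+y')-Q(y)-Q(y')-y^*y'.$$
This map is bilinear, and $\eta(\alpha_i\otimes n_r,\alpha_j\otimes n_{r'})=\theta(n_r,n_{r'})\zeta_{ij}$. For basis vectors of $L$, the relation $r+r'=h+1$ forces $\mu_i+\mu_j<h$. So $\eta(L,L)\subset S$, and $\Gamma$ is a group. By (3), it preserves $\psi_0$.

Let $\Pi=\Gamma\rtimes\mathbb G_m$, with $\mathbb G_m$ acting by $\mathrm{diag}(t,1,t^{-1})$. The representation $M=A\oplus N\oplus B$ is self-dual, with $U=L$ and $W_{-2}G_M=S$.

iii) If $c<h$, the constraints defining $F$ force $s=0$, $p\le1$ and $pq=0$. If $c<h/2$, they force $p=0$ as well. So $F(c)=\langle a\rangle$ in the stated range, and by i) both $W_{-2}G_{M'}$ and $W_{-2}G_M$ contain $Z^-$. By (5), $\xi_{M'}$ has values in $Z^-$, so the $Z^+$-component of $\xi_M$ is $\xi_\delta$. The formulas follow. ∎

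*Remark*: The factor $\xi_\delta(K)$ is the kernel of $G_{\delta\oplus M_1}\to G_{M_1}$. In the arXiv version of [B], Théorème 2.ii, it is replaced by the unipotent radical of $G_\delta$. The two agree if $A,N$ are semisimple and $A\otimes N$ has no constituent in common with $Z^+$, but they can differ otherwise. For an example, take $\varepsilon=1$, $a=2$, $h=1$, $c=0$ and $\Gamma$ as above, and let $\mathbb G_m$ act on $\alpha_1,\alpha_2$ with weights $1,2$. Define $f:A\otimes N\to Z^+$ by $\alpha_1\mapsto0$ and $\alpha_2\mapsto\alpha_1\otimes\alpha_1$. The class $\delta$ of $f\circ y$ has $\xi_\delta=0$, while $G_\delta$ has a one-dimensional unipotent radical.

We now turn from dimensions to the group itself, and no longer assume that the datum is self-dual. Suppose that $M_1,M_2$ are blendable and that $Z$ is semisimple. The object $N$ is arbitrary.

Let $\mathcal F$ be an additive functor, $X$ a semisimple object, and $\gamma\in\mathcal F(X)$. There is a smallest subobject $S\subset X$ such that $\gamma$ vanishes in $\mathcal F(X/S)$, because $X/(S\cap S')\to X/S\oplus X/S'$ is a split injection. We call it the *support* of $\gamma$. Put
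$$D=\text{the support of }[e]\in H^2(G,Z).$$
Choose a cochain $w:G\to Z$ such that $e+dw$ has values in $D$. For a blended extension $M$, the cochain $z-w$ is a cocycle modulo $D$. Let
$$\delta_M\in\overline H(Z/D)$$
be its class. It restricts to $\xi_M\bmod D$ on $K$, so by Lemma 2 it is independent of all choices.

**Theorem 3**: *Suppose that $M_1,M_2$ are blendable and $Z$ is semisimple.*

*i) For every $M$, the object $Z_M$ contains $D$, and $Z_M/D$ is the support of $\delta_M$. Call $M$ minimal if $Z_M=D$. Minimal blended extensions exist, and they form a torsor under the subgroup $H^1(\Pi,D)+H^1(G,Z)$ of $\mathrm{Ext}^1(B,A)$.*

*ii) A subobject $S\subset Z$ is of the form $Z_M$ if and only if $S\supset D$ and each simple constituent $X$ of $S/D$ has multiplicity at most $\dim_{\mathrm{End}X}\overline H(X)$.*

*iii) If $Z_M=D\oplus C$, then $M=M_0*\delta$, with $M_0$ minimal and $\delta\in H^1(\Pi,C)$.*

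*iv) For a self-dual datum with $\mathrm{char}\,k\neq2$, we have $D\subset Z^-$. The objects $Z_M$ with $M$ self-dual are those $S$ of ii) which lie in $Z^-$. In particular, some minimal blended extension is self-dual.*

Minimal blended extensions are analogous to P. Hall's stem groups in an isoclinism class [Ha].

*Proof*: i) By Lemma 3, $[e]$ vanishes in $H^2(G,Z/Z_M)$, so $D\subset Z_M$. For $S\supset D$, Lemma 2 shows that $\delta_M$ vanishes in $\overline H(Z/S)$ if and only if $\xi_M$ has values in $S$. So the support of $\delta_M$ is $Z_M/D$.

Replacing $M$ by $M*\delta$ adds the image of $\delta$ to $\delta_M$. Since $D$ is a direct summand of $Z$, the map $H^1(\Pi,Z)\to\overline H(Z/D)$ is onto, with kernel $H^1(\Pi,D)+H^1(G,Z)$. Hence $M\mapsto\delta_M$ is onto, and its fibres are torsors under this kernel. The minimal $M$ form the fibre over $0$.

ii) By this surjectivity, $S\supset D$ occurs if and only if some class in $\overline H(S/D)$ has support $S/D$. Write $S/D=\bigoplus X^{m_X}$. A class consists of $m_X$ elements of $\overline H(X)$ for each $X$. It has full support exactly when no non-zero morphism from $S/D$ to a simple object kills it. This means that each of these families is linearly independent over $\mathrm{End}\,X$.

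iii) By i), $\delta_M$ comes from $\overline H(C)$. Lift it to $\delta\in H^1(\Pi,C)$. Then $M_0=M*(-\delta)$ satisfies $\delta_{M_0}=0$.

iv) A self-dual $M$ exists by Theorem 1, and any such $M$ satisfies $D\subset Z_M\subset Z^-$ by (5). Conversely, suppose $Z_M\subset Z^-$, and write $M=M'*\delta$ as in Theorem 1. Then $\xi_\delta$, the $Z^+$-component of $\xi_M$, is zero. So $Z_{M'}=Z_M$. ∎

In characteristic zero we can identify $D$ and describe the whole of $G_M$. Write $R_M$ for the unipotent radical of $G_M$. The next lemma needs no semisimplicity.

**Lemma 6**: *Let $\mathrm{char}\,k=0$, let $M$ be any blended extension, and put $S=W_{-2}G_M\cap R_M^{der}$. Then $[e]$ vanishes in $H^2(G,Z/S)$.*

*Proof*: By Mostow's theorem [Mo], $G_M=R_M\rtimes\Lambda$ with $\Lambda$ reductive. The inclusion of $Z_M/S$ in $R_M^{ab}$ has a $\Lambda$-equivariant retraction $\pi$. For $r\in R_M$ and $\lambda\in\Lambda$, put $v(r\lambda)=\pi(r)$. This defines a cocycle of $G_M$, hence of $\Pi$, with values in $Z_M/S$. On $K$ it agrees with $z\bmod S$. By Lemma 2, $(z\bmod S)-v$ comes from $G$, and its coboundary is $-e\bmod S$. ∎

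**Corollary**: *Let $\mathrm{char}\,k=0$, and let $A$ and $B$ be semisimple. For a blended extension $M$, take $C,M_0,\delta$ as in Theorem 3.iii.*

*i) The unipotent radical of $G_\delta$ is $C$, and*
$$W_{-2}G_M=D\oplus C,\qquad G_M\simeq C\rtimes G_{M_0},\qquad R_M\simeq C\times R_{M_0}.$$

*ii) $D=W_{-2}G_M\cap R_M^{der}$.*

*iii) If $N$ is also semisimple, then $D=\{U,U\}$, and $W_{-2}G_{M_0}=(W_{-1}G_{M_0})^{der}$. For each semisimple representation $X$ of $G$, the group $H^1(G,X)$ then consists of the push-outs of $(M_1,M_2)\in\mathrm{Ext}^1(\mathbf 1,V)$ along the morphisms $V\to X$.*

*Proof*: The group $G_{A\oplus B}$ is reductive, so $Z$ is semisimple and Theorem 3 applies.

i) The map $\xi_M=(\xi_{M_0},\xi_\delta)$ sends $K$ onto $D\oplus C$. Represent $\delta$ by a cocycle $v:\Pi\to C$. The unipotent radical of $G_\delta$ is the image under $v$ of $\ker(\Pi\to G_{A\oplus B})$. It lies in $C$ and contains $\xi_\delta(K)=C$.

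The homomorphism $(v,\rho_{M_0}):\Pi\to C\rtimes G_{M_0}$ has kernel $\ker\xi_M=\ker\rho_M$. It sends $K$ onto $C\times D$, which is the kernel of the projection to $G$. So it is onto. Finally, $R_{M_0}$ acts trivially on the semisimple object $C$.

ii) Lemma 6 applied to $M_0$, with the definition of $D$, gives $D\subset R_{M_0}^{der}$. Now use i).

iii) Here $R_M=W_{-1}G_M$, whose derived group is $\{U,U\}$ by (1). So ii) gives the first assertions. Since $G/U$ is reductive, restriction $H^1(G,X)\to\mathrm{Hom}_G(U,X)$ is injective. The cocycle $(x,y)$ restricts to the inclusion $U\subset V$, and every morphism $U\to X$ extends to the semisimple object $V$. ∎

*Applications*:

1) For semisimple $A,N,B$ in characteristic zero, any blendable pair has a blended extension with $W_{-2}G_M=(W_{-1}G_M)^{der}$. If $\{U,U\}=0$, this $M$ lies in the tannakian category generated by $M_1$ and $M_2$. These are the two statements left open in the introduction of [E]. The condition $\mathrm{Hom}(V,Z)=0$ of Theorem A there is not needed. For differential equations, the second statement is due to Hardouin [H].

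2) Let $\mathrm{char}\,k=0$, and suppose that $\mathrm{Ext}^2$ vanishes in $\mathbf T$. Then, for arbitrary $A,N,B$, some $M$ satisfies $W_{-2}G_M\subset R_M^{der}$. Indeed, take $S$ minimal among the subobjects such that $[e]$ vanishes in $H^2(G,Z/S)$. Lemma 3 gives an $M$ with $Z_M\subset S$, and Lemma 6 forces $Z_M\cap R_M^{der}=S$.

3) Every complex linear algebraic group is a differential Galois group over $\mathbb C(t)$ [TT]. So for $k=\mathbb C$, all the values in Theorem 2.ii are reached by self-dual differential equations.

## Appendix

We collect here the counterexamples. In each, $\Pi$ is a group of block triangular matrices on $A\oplus N\oplus B$. The objects $M_1,M_2$ are the evident subobject and quotient, so they are blendable, and $K=Z$. For any blended extension $M$, the map $\rho_M$ sends $u(x,y,z)\in\Pi$ to a matrix with the same $x$ and $y$. By (1), *the equivariant map $\xi_M:Z\to Z$ therefore fixes all brackets of points of $U$.*

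**Lemma A.1**: *Let $\mathrm{char}\,k=2$, $\dim B\ge2$, $A=\check B$, and let $N\ne0$ be symplectic. Let $\Pi$ be the semidirect product of $GL(B)\times Sp(N)$ with the group of all $u(-y^*,y,z)$, for $y\in A\otimes N$ and $z\in Z$. Then no blended extension of the resulting self-dual datum has a self-duality.*

*Proof*: The map $\xi=\xi_M$ commutes with the scalars of $GL(B)$, so it is linear. By (6), the brackets span $(1+\tau)Z\neq0$. Hence $\xi(1+\tau)=1+\tau$.

Considering weights of the diagonal torus, we find scalars $\lambda,\lambda'$ such that $\xi-\lambda-\lambda'\tau$ kills $\alpha_1\otimes\alpha_2$. The $GL(B)$-orbit of this vector spans $Z$. So $\xi=\lambda+\lambda'\tau$, which commutes with $\tau$. Therefore $(1+\tau)\xi=1+\tau\ne0$, and (5) excludes a self-duality. ∎

The next lemma shows that the conclusion $W_{-2}G_{M_0}\subset R_{M_0}^{der}$ of the corollary can fail for every pair $(A,B)$ with $Z$ not semisimple.

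**Lemma A.2**: *Let $\mathrm{char}\,k=0$. Let $A,B$ be representations of an algebraic group $G_0$, with $A\oplus B$ faithful and $Z$ not semisimple. There exist a surjection $\Pi\to G_0$ and blendable extensions $M_1,M_2$, with $\mathrm{Hom}(N,A)=\mathrm{Hom}(B,N)=0$, such that $W_{-2}G_M\not\subset R_M^{der}$ for every $M$. If $A=\check B$ and $Z^-$ is not semisimple, the datum can be chosen self-dual.*

*Proof*: Let $\mathfrak r$ be the Lie algebra of the unipotent radical of $G_0$, so that $\mathfrak rZ\ne0$. Take $N=B$, and let $\mathbb G_m$ act by scalars on $N$ and trivially on $A$ and $B$. Put
$$U=\mathfrak rZ\oplus k\cdot\mathrm{id}_B\subset V,\qquad\text{so that}\quad\{U,U\}=\mathfrak rZ.$$
In the self-dual case, take instead the hyperbolic space $N=B\oplus\check B$, with $\mathbb G_m$ acting by weights $1,-1$. Let $U$ consist of the $(-y^*,y)$ with $y\in k\cdot\mathrm{id}_B\oplus\mathfrak rZ^-$. Since $\{(\mathrm{id},0),(0,f)\}=\tau f-f=-2f$ for $f\in Z^-$, we get $\{U,U\}=\mathfrak rZ^-$.

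In both cases $0\neq\{U,U\}\subset\mathfrak rZ$. Put
$$\Pi=\{u(x,y,z):(x,y)\in U,\ z\in Z\}\rtimes(G_0\times\mathbb G_m).$$
Its unipotent radical $R$ has the graded Lie algebra $\mathfrak r\oplus U\oplus Z$. Hence
$$K\cap R^{der}=\mathfrak rZ+\{U,U\}=\mathfrak rZ.$$
For any $M$, the map $\rho_M$ sends $R$ onto $R_M$, and its kernel lies in $K$. Therefore
$$W_{-2}G_M\cap R_M^{der}=\xi_M(\mathfrak rZ)=\mathfrak r\,Z_M .$$
But $Z_M\supset\{U,U\}\ne0$, and $\mathfrak r$ acts nilpotently. So $\mathfrak rZ_M\ne Z_M$. ∎

Without semisimplicity, there need not even be a smallest $W_{-2}G_M$. In the first construction above, $e$ has values in $\mathfrak rZ$. Replacing $z$ by $\xi\circ z$ shows that every equivariant $\xi:Z\to Z$ which is the identity on $\mathfrak rZ$ is some $\xi_M$. Take $G_0=\mathbb G_a$, $B=\mathbf 1$, and $A=Z$ with basis $\alpha_0,\alpha_1,\alpha_2$, where a generator of $\mathfrak r$ sends $\alpha_1$ to $\alpha_0$ and kills $\alpha_0,\alpha_2$. The maps
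$$\alpha_0\mapsto\alpha_0,\qquad\alpha_1\mapsto\alpha_1+t\alpha_2,\qquad\alpha_2\mapsto0\qquad(t\in k)$$
realise all the planes $k\alpha_0+k(\alpha_1+t\alpha_2)$ as groups $W_{-2}G_M$. Their intersection is $k\alpha_0=\{U,U\}$, which contains no $W_{-2}G_M$ by Lemma A.2.

Finally, the corollary fails in characteristic $p>0$. Take $A=N=B=\mathbf 1$, and let $\Pi$ consist of the $u(x,y,z)$ with $x,y\in\mathbb F_p$ and $z\in\mathbb G_a$. Every $\xi_M$ is an endomorphism of $\mathbb G_a$ fixing $\mathbb F_p$, hence is onto. So $W_{-2}G_M=\mathbb G_a$ for all $M$, whereas $G_M^{der}=\mathbb F_p$.
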